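\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BS}{\mathbb S}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CX}{\mathcal X}
\newcommand{\bF}{{\breve F}}
\newcommand{\bO}{\breve{\mathfrak O}}
\newcommand{\bW}{\breve W}
\newcommand{\bN}{\breve N}
\newcommand{\bD}{\breve\Delta}
\newcommand{\bOm}{\breve\Omega}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
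\newcommand{\Res}{\mathrm{Res}}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Multiplicative cross-sections of Iwahori-Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the Iwahori-Weyl group of a connected reductive group $G$ over a non-archimedean local field $F$. When $G$ splits over an unramified extension, Ganapathy and He lifted $W$ to $G(F)$ compatibly with reduced expressions, up to correction terms attached to the elements of length zero.

We remove these terms. For every such $G$, quasi-split or not, the extended affine braid group of $W$ lifts to $G(F)$, and its image is an extension of $W$ by an elementary abelian $2$-group. This requires a change in the squares of some lifts in types $B_{2m}$ and $C_{2m}$, and we show that the change cannot be avoided. We also construct Tits groups with the smallest possible kernel.

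The hypothesis on the splitting field is optimal: every ramified Galois extension splits a group for which the braid group does not lift. The braid group does lift for all tamely ramified groups that are absolutely almost simple, simply connected or adjoint. We give applications to Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tits groups and their structure constants}
Fix a non-archimedean local field $F$ and a connected reductive $F$-group $G$. Let $A$ be a maximal split torus, $N=N_G(A)(F)$, and $M_1$ the parahoric subgroup of $Z_G(A)(F)$. The Iwahori-Weyl group $W=N/M_1$ is the semidirect product of an affine Weyl group $W_\af$, with simple reflections $\BS$, and the group $\Omega$ of elements of length zero. A \emph{cross-section} is a set-theoretic section $m:W\to N$. We call it \emph{multiplicative} if
\begin{equation}\label{mult}
m(ww')=m(w)m(w')\quad\text{whenever}\quad \ell(ww')=\ell(w)+\ell(w').
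\end{equation}
Equivalently, $m$ defines a homomorphism from the extended affine braid group of $W$ to $N$.

Suppose that $G$ splits over $\bF$, the completed maximal unramified extension of $F$. Each $s\in\BS$ has a coroot $b_s^\vee$ (see \S\ref{pin}), and we call $m$ \emph{normalized} if $m(s)^2=b_s^\vee(-1)$ for all $s$. A \emph{Tits cross-section} is a normalized cross-section that satisfies \eqref{mult} for $w\in W_\af$. Ganapathy and He \cite[Theorem 6.4]{GH} proved that a Tits cross-section exists inside an extension of $W$ by the group $S_2$ of rational points of $\langle\alpha^\vee(-1)\rangle$, where $\alpha$ runs over the absolute roots. Their construction does not control the elements
\[
c_{\tau,\tau'}=m(\tau)m(\tau')m(\tau\tau')^{-1},\qquad
c_{\tau,s}=m(\tau)m(s)m(\tau)^{-1}m(\tau s\tau^{-1})^{-1}
\]
of $S_2$, for $\tau,\tau'\in\Omega$ and $s\in\BS$. These appear as structure constants in their presentation of Hecke algebras. They are all trivial exactly when $m$ is multiplicative.

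Morris \cite[Proposition 5.2]{Mo} asserted that a multiplicative cross-section exists for every $G$. Adler, Fintzen and Ohara \cite[\S3]{AFO} recently gave a ramified counterexample. For split groups, Adrian \cite{Ad} and Li \cite{Li} lifted $\Omega$ homomorphically. Li also made this lift preserve an affine pinning when $G$ is almost simple or has no factor of type $B_{2m}$ or $C_{2m}$, which gives \eqref{mult} for those split groups. He showed that no such pinned lift exists for $(SL_2\times Sp_{4m})/\mu_2$ or $(SL_2\times Spin_{4m+1})/\mu_2$ in characteristic $\neq2$.

\subsection{The main results}
Call a simple factor of $G_\ad$ \emph{critical} if its absolute type is $B_{2m}$ or $C_{2m}$ with $m\ge1$. Write $\pi_1(G_\ad)=\Pi_{\rm cr}\oplus\Pi'$, separating the critical factors from the others, and consider the condition

\smallskip
(C) \emph{The image of $\Omega[2]$ in $\pi_1(G_\ad)$ is the sum of its intersections with $\Pi_{\rm cr}$ and $\Pi'$.}
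\smallskip

\noindent Here $\Omega[2]=\{\tau\in\Omega\mid\tau^2=1\}$. The condition holds if there is no critical factor, if $G_\ad$ is $F$-simple, if $G$ is adjoint, or if the derived group is simply connected. Let $S_2^\circ\subset S_2$ be generated by the $W$-conjugates of the $b_s^\vee(-1)$.

\begin{theorem}\label{main}
Suppose that $G$ splits over $\bF$.
\begin{enumerate}
\item There is a multiplicative cross-section $m$. It satisfies $m(s)^2=b_s^\vee(-1)$, except that $m(s)^2=1$ when $s$ comes from short roots of a critical factor. The group generated by $m(W)$ is an extension of $W$ by a subgroup of $S_2^\circ$.
\item There is a Tits cross-section $m$ with $c_{\tau,\tau'}=1$ and $m(\tau)m(s)m(\tau)^{-1}=m(\tau s\tau^{-1})^{\pm1}$, for which $m(W)$ generates an extension of $W$ by $S_2^\circ$.
\item If {\rm(C)} holds, there is a cross-section that is both multiplicative and normalized.
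\end{enumerate}
\end{theorem}

Part (1) includes the groups for which Li's pinned lifts do not exist, and all non-split forms. Part (2) contains the theorem of Ganapathy and He: multiply the group by $S_2$. Its kernel is the smallest possible, since any group containing a normalized cross-section contains $S_2^\circ$.

One would like a normalized multiplicative cross-section for every $G$. The next theorem shows that both restrictions in Theorem \ref{main}(1), on the splitting field and on the squares, are needed.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $E/F$ be a finite Galois extension. Every connected reductive $F$-group that splits over $E$ has a multiplicative cross-section if and only if $E/F$ is unramified.
\item Suppose that $\operatorname{char}F\ne2$ and that $G$ is split semisimple with $-1$ in its Weyl group. A normalized multiplicative cross-section exists if and only if {\rm(C)} holds.
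\end{enumerate}
\end{theorem}

Part (2) applies to Li's examples and makes no assumption about pinnings. In spite of part (1), the basic ramified groups behave well. Let $M_1^+$ be the pro-$p$ radical of $M_1$, where $p$ is the residue characteristic.

\begin{theorem}\label{ram}
Let $G$ be a semisimple group that is absolutely almost simple, simply connected, or adjoint.
\begin{enumerate}
\item If $G$ splits over a tamely ramified extension, it has a multiplicative cross-section that generates an extension of $W$ by an elementary abelian $2$-group.
\item In all cases there is a multiplicative cross-section with values in $N/M_1^+$.
\end{enumerate}
\end{theorem}

Lifts of $W_\af$ for ramified groups were studied by Ganapathy \cite{Ga}. For tame even unitary groups, part (1) disagrees with a statement made there; see Remark \ref{unitary}.

In \S\ref{hecke} we remove the structure constants from the presentation in \cite{GH}. We also show that the $2$-cocycle in Morris's description of the Hecke algebra of a depth-zero character of an Iwahori subgroup is trivial for all groups in Theorems \ref{main} and \ref{ram}.

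We do not classify the ramified reductive groups that have a multiplicative cross-section. We prove the necessity of (C) only in the setting of Theorem \ref{sharp}(2).

\subsection{The difficulty and strategy}
As in \cite{GH}, we work over $\bF$ and descend. There are three steps.
\begin{enumerate}
\item For a split simple group, we lift a generator of $\Omega_\ad$ of order $k$ to an element $g$ of a central extension of $G_\ad$. We arrange that $g^k$ equals $(-1)^{k-1}$ times the similitude factor of $g$, as for a $k$-cycle in $GL_k$. An equivalent normalization is used by Li \cite{Li}. In the critical types it is incompatible with affine pinnings. We get around this by changing the lifts of the short simple reflections.
\item We make these lifts rational for every form, with a prescribed similitude factor. For some forms this requires multiplying the uniformizer in the pinning by a unit.
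\item We glue the simple factors through the center of $G$. The normalization in step (1) reduces this to linear algebra over $\mathbb F_2$.
\end{enumerate}

\section{Preliminaries}

\subsection{Notation}
Let $\varpi$ be a uniformizer of $F$ and $\mathbb F_q$ the residue field. Let $\bO$ be the valuation ring of $\bF$, $\Fr$ the Frobenius of $\bF/F$, and $\s$ its action on $G(\bF)$. Choose a maximal $\bF$-split $F$-torus $S\supset A$ and put $T=Z_G(S)$. Let $T(\bF)_1$ be the parahoric subgroup of $T(\bF)$, and put $\bN=N_G(S)(\bF)$ and $\bW=\bN/T(\bF)_1$. Fix a $\s$-stable alcove in the apartment of $S$. It determines the simple affine roots $\bD$, the reflections $s_a$ for $a\in\bD$, and a decomposition $\bW=\bW_\af\rtimes\bOm$.

Put $X=X_*(T)$, $P=X_*(T_\ad)$, $Q=X_*(T_\Sc)$ and $\Pi=P/Q$. The Kottwitz homomorphism identifies $\bOm$ with the inertia coinvariants of $X/Q$. We label roots as in \cite{Bou}.

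By Lang's theorem, every $y\in T_\ad(\bF)_1$ has the form $x^{-1}\s(x)$ with $x\in T_\ad(\bF)_1$. Hence
\begin{equation}\label{lang}
\s\text{ and }\Ad(y)\circ\s\text{ are conjugate under }T_\ad(\bF)_1.
\end{equation}

\subsection{The Iwahori-Weyl group over $F$}\label{WF}
We use the following facts; see \cite{Ri} and \cite[\S2.3]{GH}. We have $W=\bW^\s$, $W_\af=\bW_\af^\s$ and $\Omega=\bOm^\s$, compatibly with the inclusion $\bN^\s\subset N$. For $w,w'\in W$, the lengths add in $W$ if and only if they add in $\bW$. The elements of $\BS$ are the longest elements $w_\CX$ of the finite groups $\langle s_a\mid a\in\CX\rangle$, where $\CX$ runs over the $\s$-orbits in $\bD$ for which this group is finite.

\subsection{Affine pinnings}\label{pin}
In the rest of this section $G$ splits over $\bF$, so that $S=T$ and $\bOm=X/Q$. Let $e$ be a nonzero vector in the root space of a root $b$, and let $x:\mathbb G_a\to U_b$ have derivative $e$. Write $n(e)$ for the unique element of $x(1)U_{-b}\,x(1)$ that normalizes $T$. We regard it as an element of $G_\Sc$. Then $n(e)^2=b^\vee(-1)$ and $n(-e)=n(e)^{-1}$, and $e\mapsto n(e)$ commutes with automorphisms that preserve $T$, including $\s$.

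An affine root $a$ with gradient $b_a$ determines an $\bO$-lattice in the root space of $b_a$. An \emph{affine pinning} is a choice of a generator $e_a$ of this lattice for each $a\in\bD$. The elements $n_a=n(e_a)$ lift the $s_a$ and satisfy the Coxeter (braid) relations \cite[Lemma 5.1]{GH}.

For $s=w_\CX$, let $b_s^\vee$ be the sum of the $b_a^\vee$, where $a$ runs over the positive roots of the finite root system with base $\CX$. This is the coroot of the relative root $b_a|_A$ for $a\in\CX$, as in \cite[\S6.7]{GH}.

\subsection{The groups $G_\Lambda$}\label{GL}
Let $\Lambda$ be a finitely generated $\s$-module with an equivariant map $\Lambda\to\Pi$ whose kernel is torsion-free. Let $T_\Lambda$ be the torus with cocharacter lattice $P\times_\Pi\Lambda$. It acts on $G_\Sc$ through $T_\ad$, and we put
\[
G_\Lambda=(G_\Sc\rtimes T_\Lambda)/T_\Sc,
\]
with $T_\Sc$ embedded antidiagonally. This is a connected reductive $F$-group, functorial in $\Lambda$. Its length-zero group over $\bF$ is $\Lambda$, and its central cocharacters are $\ker(\Lambda\to\Pi)$. We have $G=G_{\bOm}$.

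If $\Lambda$ is torsion-free, there is a surjection $\nu:G_\Lambda\to\Lambda\otimes\Gm$ with kernel $G_\Sc$. For a map $\Lambda'\to\Lambda$ of torsion-free modules over $\Pi$, it follows that
\begin{equation}\label{fiber}
G_{\Lambda'}=G_\Lambda\times_{\Lambda\otimes\Gm}(\Lambda'\otimes\Gm).
\end{equation}

\section{Multiplicative cross-sections}

\subsection{A product formula}
The following formula is well known for finite Tits groups; compare \cite[Proposition 3.2.1]{Ro}. In it, $W$ may be any Coxeter group extended by a group of length-zero elements. Let $R(w)$ be the set of reflections $r$ with $\ell(rw)<\ell(w)$. Recall that $R(uv)$ is the symmetric difference of $R(u)$ and $uR(v)u^{-1}$.

\begin{lemma}\label{product}
Let $m$ be a multiplicative cross-section of an extension of $W$ by an abelian group $K$. For a reflection $r=wsw^{-1}$, the element $z_r=w(m(s)^2)\in K$ depends only on $r$, and
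\[
m(u)m(v)=\Big(\prod_{r\in R(u)\cap uR(v)u^{-1}}z_r\Big)\,m(uv).
\]
In particular, $m(W)$ generates an extension of $W$ by $\langle z_r\rangle$, and $m(w)^2=\prod_{r\in R(w)}z_r$ if $w^2=1$.
\end{lemma}

\begin{proof}
Suppose that $wsw^{-1}=s'$ is simple. Since $s$ fixes $m(s)^2$, we may assume that $\ell(ws)>\ell(w)$. Then $m(w)m(s)=m(s')m(w)$, so $w(m(s)^2)=m(s')^2$. Thus $z_r$ is well defined.

The formula holds if $\ell(v)=0$. Otherwise write $v=v's$ with $\ell(v')<\ell(v)$, and put $r=uv's(uv')^{-1}$. Then $uR(v)u^{-1}=uR(v')u^{-1}\sqcup\{r\}$. Hence $r\in R(u)$ if and only if $r\in R(uv')$, that is, $\ell(uv)<\ell(uv')$. In this case $m(uv')m(s)=z_r\,m(uv)$, and otherwise $m(uv')m(s)=m(uv)$. We conclude by induction on $\ell(v)$.
\end{proof}

For the Tits lifts $n_w$ of a finite Weyl group \cite{Ti66}, this gives
\begin{equation}\label{invol}
n_w^2=(\rho^\vee-w\rho^\vee)(-1)\quad\text{if }w^2=1,
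\end{equation}
where $\rho^\vee$ is half the sum of the positive coroots.

\subsection{Descent}
Here $G$ is arbitrary.

\begin{lemma}\label{descent}
Let $m_a\in\bN$, for $a\in\bD$, be lifts of the $s_a$ that satisfy the Coxeter relations and $\s(m_a)=m_{\s a}$. Let $\iota:\Omega\to\bN^\s$ be a homomorphic lift. For $\tau\in\Omega$ and $x\in W_\af$ with reduced expression $s_{a_1}\cdots s_{a_l}$ in $\bW_\af$, put
\[
m(x\tau)=m_{a_1}\cdots m_{a_l}\,\iota(\tau).
\]
Then $m$ is a cross-section satisfying \eqref{mult} for $w\in W_\af$. It is multiplicative if $\iota(\tau)m_a\iota(\tau)^{-1}=m_{\tau a}$ for all $\tau$ and $a$.
\end{lemma}

\begin{proof}
The product does not depend on the reduced expression. It is $\s$-fixed because $\s$ permutes the reduced expressions of $x$. Under the last hypothesis, $\iota(\tau)m(x)\iota(\tau)^{-1}=m(\tau x\tau^{-1})$. Both assertions now follow from the comparison of lengths in \S\ref{WF}.
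\end{proof}

\section{Frames}

In this section $G$ splits over $\bF$. Everything here depends only on $G_\ad$.

\subsection{Definition and statement}
Suppose given a decomposition $\Pi^\s=\bigoplus_{j=1}^r(\BZ/k_j)\tau_j$, with each $\tau_j$ in a single $F$-simple factor. Let $\s$ act trivially on $\BZ^r$, and map its basis vector $f_j$ to $\tau_j$. Put $G^\natural=G_{\BZ^r}$, and let $\zeta_j$ be its central cocharacter $k_jf_j$.

\begin{definition}
A \emph{frame} consists of such a decomposition, together with
\begin{itemize}
\item lifts $m_a\in G_\Sc(\bF)$ of the $s_a$ that satisfy the Coxeter relations and $\s(m_a)=m_{\s a}$;
\item commuting lifts $g_j\in G^\natural(F)$ of the length-zero elements $f_j$, and signs $\eta_j$, such that
\[
\nu(g_j)=f_j\otimes\varpi,\qquad g_j^{k_j}=\zeta_j(\eta_j\varpi).
\]
\end{itemize}
\end{definition}

We would like a frame to satisfy
\[
\text{(i) }\eta_j=(-1)^{k_j-1},\qquad
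\text{(ii) }g_jm_ag_j^{-1}=m_{\tau_ja},\qquad
\text{(iii) }m_a^2=b_a^\vee(-1).
\]

\begin{proposition}\label{frames}
For every uniformizer $\varpi$ there are frames of the following three kinds. Each satisfies {\rm(i)--(iii)}, with one change on the critical factors:
\begin{enumerate}
\item $m_a^2=1$ when $b_a$ is short;
\item $g_jm_ag_j^{-1}=m_{\tau_ja}^{\pm1}$;
\item $\eta_j=1$.
\end{enumerate}
\end{proposition}

\subsection{The split model}\label{model}
Let $H$ be a split adjoint group over $\BZ$ with irreducible root system of rank $n$ and $\Pi\ne0$. Let $h$ be its Coxeter number and $\tilde\alpha$ its highest root. Fix a pinning $e_1,\dots,e_n$, with Tits lifts $n_w\in H_\Sc(\BZ)$. We work over $\BZ[t^{\pm1}]$, and later specialize $t$ to a uniformizer. We write $\bD=\{0,\dots,n\}$, with $b_0=-\tilde\alpha$.

Take for the $\tau_j$ the classes of the following minuscule coweights: $\omega_1^\vee$ in types $A_n,B_n,E_6$; $\omega_n^\vee$ in types $C_n,E_7$ and $D_n$ with $n$ odd; and $\omega_{n-1}^\vee,\omega_n^\vee$ in type $D_n$ with $n$ even. Fix one of them, $\lambda=\omega_i^\vee$, and drop the index $j$. Let $w=w_0w_J$, where $w_J$ is the longest element for $J=\{1,\dots,n\}\setminus\{i\}$. Put
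\[
\lambda^\natural=(\lambda,f),\qquad g=n_w\,\lambda^\natural(t)\in H^\natural(\BZ[t^{\pm1}]).
\]
Then $g$ lifts the length-zero element $f$, and $\nu(g)=f\otimes t$. We have $w\alpha_i=-\tilde\alpha$, and $w\alpha_l=\alpha_{\tau l}$ for $l\in J$. Since $\tau$ has order $k$, so does $w$, and $\sum_{l=0}^{k-1}w^l\lambda^\natural=\zeta$. Also $(k\lambda,0)=k\lambda^\natural-\zeta$. Therefore
\begin{equation}\label{gk}
g^k=n_w^k\,\zeta(t),\qquad\text{and}\qquad (k\lambda)(-1)=\zeta(-1)\ \text{ if $k$ is even.}
\end{equation}

The following lemma is essentially contained in \cite{Li}, which builds on \cite{Ad}. We include a proof.

\begin{lemma}\label{split}
We have $g^k=\zeta((-1)^{k-1}t)$, except in the critical types, where $g^2=\zeta(t)$. The $g_j$ commute, and the pinning extends to an affine pinning with $\Ad(g_j)e_a=e_{\tau_ja}$ for all $j$ and $a$. In types $A_{2m-1}$ and $D_n$, a pinned involution $\theta$ fixes $e_0$.
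\end{lemma}

\begin{proof}
Put $e_0=\Ad(g)e_i$. By \cite[Proposition 9.3.5]{Sp}, $\Ad(n_w)e_l=e_{\tau l}$ for $l\in J$. Hence $\Ad(g)e_a=e_{\tau a}$ for $a\ne0$, while $\Ad(g)e_0=\xi e_{\tau0}$ with $\xi=\pm1$. The $\tau$-orbit of $0$ has $k$ elements. So $g^k$ acts by $\xi$ on the $e_a$ in this orbit and fixes the others. Thus $\xi=1$ as soon as $n_w^k$ is central. We now compute $n_w^k$.

\emph{The case $k=2$.} Pairing with the simple roots shows that $\rho^\vee-w\rho^\vee=h\lambda$. By \eqref{invol} and \eqref{gk}, $n_w^2=\zeta(-1)^{h/2}$. In types $A_1,B_n,C_n,D_{2m},E_7$, the number $h/2$ is $1,n,n,2m-1,9$. It is even exactly in the critical types.

\emph{Type $A_{k-1}$.} Here $H^\natural=GL_k$, and $n_w$ is a monomial matrix of determinant $1$ attached to a $k$-cycle. So $n_w^k=(-1)^{k-1}$.

\emph{Type $E_6$.} The three nodes in the orbit of $0$ have coefficient $1$ in the linear relation among the $b_a$. Hence $\xi^3=1$, so $\xi=1$. Then $n_w^3$ lies in $T_\Sc(\BZ)$ and in the center $\mu_3$, and is trivial.

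\emph{Type $D_n$ with $n$ odd.} Here $w\ep_1=\ep_n$ and $w\ep_l=-\ep_{n+1-l}$ for $l\ge2$. Let $y$ be the image of $n_w$ in $SO_{2n}(\BC)$, and $V_l$ the hyperbolic plane with weights $\pm\ep_l$. An isometry of $V_l$ that swaps its isotropic lines is a reflection. So $y^2$ is a reflection on $V_1$ and on $V_n$, and is trivial on $V_{(n+1)/2}$. As $y^2$ fixes $e_2,\dots,e_{n-2}$, it is trivial on $V_2,\dots,V_{n-1}$. Thus $y^2$ is a product of two commuting reflections, and its lifts to $Spin_{2n}$ have square $-1$. Hence $n_w^4$ is the central involution $(4\lambda)(-1)=\zeta(-1)$.

In types $A_{2m-1}$ and $D_n$, some minuscule coweight $\omega_l^\vee$ is fixed by $\theta$. If $w'$ is the corresponding element, then $\Ad(n_{w'})e_l$ is a $\theta$-fixed vector of weight $-\tilde\alpha$. So $\theta e_0=e_0$.

It remains to treat type $D_n$ with $n$ even, where $r=2$. Let $\theta$ swap the nodes $n-1$ and $n$. It acts on $H^\natural$ and swaps $g_1$ and $g_2$. Since $\theta$ fixes $e_0$, both elements preserve the same affine pinning, so both centralize $\sum_ae_a$. This is a cyclic element, hence regular semisimple over $\BQ(t)$ \cite[\S6]{Ko}. Its centralizer is a torus, so $g_1$ and $g_2$ commute.
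\end{proof}

With $m_a=n_a=n(e_a)$, Lemma \ref{split} gives a frame of the third kind in the split model, that is, with $t$ in place of $\varpi$ and $\s$ omitted. Outside the critical types it is of all three kinds.

\subsection{The critical types}\label{crit}
Suppose that $H$ has type $B_n$ or $C_n$ with $n$ even. There is a unique short node $c$ fixed by $\tau$, namely $c=n$ in type $B_n$ and $c=n/2$ in type $C_n$. The coweight $\omega_c^\vee=\ep_1+\dots+\ep_c$ lies in $Q$. Put
\[
y=\omega_c^\vee(-1),\qquad g'=gy.
\]
(Li \cite{Li} also corrects $g$ by an element of $T(\BZ)$.) Since $\langle\tilde\alpha,\omega_c^\vee\rangle=2$, the element $y$ negates $e_c$ and fixes the other $e_a$. Pairing with the simple roots gives $w^{-1}\omega_c^\vee=\omega_c^\vee-2\lambda$. By \eqref{gk}, $g^{-1}yg=y\,\zeta(-1)$. It follows that
\begin{equation}\label{gprime}
g'^2=\zeta(-t),\qquad gg'g^{-1}=g'\zeta(-1),\qquad
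g'n_ag'^{-1}=\begin{cases}n_{\tau a}&a\ne c,\\ n_c^{-1}&a=c.\end{cases}
\end{equation}
So the $n_a$ and $g'$ form a frame of the second kind. We now construct one of the first kind.

\subsubsection{Type $B_n$}
Keep $g'$, and put $m_c=yn_c$ and $m_a=n_a$ for $a\ne c$. The element $z=\alpha_c^\vee(-1)=(2\ep_n)(-1)$ equals $\zeta(-1)$, because $\ep_n-\lambda\in Q$. In particular it is central. We have $n_cy=zyn_c$, and $y$ commutes with $n_a$ for $a\ne c$. Hence
\[
m_c^2=zn_c^2=1,\qquad g'm_cg'^{-1}=yz\,n_c^{-1}=m_c.
\]
If $a$ is not adjacent to $c$, then $m_a$ commutes with $m_c$. If it is adjacent, the Coxeter relation has length $4$, and
\[
(m_cm_a)^2=z(n_cn_a)^2=z(n_an_c)^2=(m_am_c)^2.
\]

\subsubsection{Type $C_n$}
Here $H^\natural=GSp_{2n}$, acting on a space with symplectic basis $v_{\pm1},\dots,v_{\pm n}$. Define
\[
g''v_l=-t\,v_{-(n+1-l)},\qquad g''v_{-l}=v_{n+1-l}\qquad(1\le l\le n).
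\]
Then $g''$ lifts $f$, $\nu(g'')=t$ and $g''^2=-t$. For $1\le l<n$, let $m_l$ be the permutation matrix that swaps $v_l$ with $v_{l+1}$ and $v_{-l}$ with $v_{-l-1}$. Put $m_n=n(e_n)$ and $m_0=g''m_ng''^{-1}$. Then $g''m_ag''^{-1}=m_{n-a}$ for all $a$, and $m_l^2=1$ for $0<l<n$.

The elements $m_n$ and $m_0$ are trivial outside the $n$-th and the first hyperbolic plane respectively. So $m_n$ commutes with $m_0,\dots,m_{n-2}$ and with $m_{n-1}m_nm_{n-1}$. This gives the Coxeter relations involving $m_n$. Conjugation by $g''$ gives those involving $m_0$, and the others hold in the symmetric group.

\subsection{Proof of Proposition \ref{frames}}

\subsubsection{Reduction step}
Frames for the $F$-simple factors combine to a frame for their product. An $F$-simple factor has the form $\Res_{F'/F}G'$, with $F'/F$ unramified of degree $d$ and $G'$ absolutely simple. Take a frame $(m_a,g_j)$ of $G'$ over $F'$, for the same $\varpi$. Put $m_{\s^la}=\s^l(m_a)$. The tuple $(\s^lg_j)_{0\le l<d}$ has similitude factor $f_j\otimes\varpi$ in each component, so by \eqref{fiber} it defines an $F$-point of $G^\natural$. These elements form a frame of the same kind. We may therefore assume that $G$ is absolutely simple and adjoint.

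If $\Pi^\s=0$, the type is not critical and we need only a $\s$-stable affine pinning. For an orbit of size $d$ in $\bD$, choose a $\s^d$-fixed generator of one of its lattices by Hilbert's Theorem 90, and apply the powers of $\s$.

Now assume that $\Pi^\s\ne0$. Identify $G_\bF$ with $H_\bF$, matching the tori and the alcoves. Then $\s$ acts on $\bD$ as $\pi\theta$, where $\pi\in\Pi$ and $\theta$ is a pinned automorphism, and it acts on $\Pi$ through $\theta$. Specialize $t$ to a uniformizer of $F$, and let $g_\pi\in H^\natural(\BZ[t^{\pm1}])$ be any length-zero lift of $\pi$. The maps $\s$ and $\Ad(g_\pi)\circ\theta\circ\Fr$ agree on $\bD$, so they differ by an element of $T_\ad(\bO)$. By \eqref{lang}, we may assume that
\[
\s=\Ad(g_\pi)\circ\theta\circ\Fr.
\]
We take $t=\varpi$, except when we use the following adjustment.

\smallskip
(a) \emph{Suppose that $r=1$ and $k=2$. Let $\gamma$ be an element over $\BZ[t^{\pm1}]$ with $\nu(\gamma)=t$ and $\gamma^2=\zeta(-t)$, and suppose that $\Ad(g_\pi)\theta(\gamma)=\gamma\,\zeta(-1)$. Then, for a suitable $t$, a central multiple of $\gamma$ is rational, with similitude factor $\varpi$ and square $\zeta(-\varpi)$.}
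\smallskip

Indeed, choose $\delta\in\bO^\times$ with $\Fr(\delta)=-\delta$. Take $t=\varpi\delta^{-2}\in F$ and use $\gamma\,\zeta(\delta)$.

\subsubsection{The case $\theta=1$}
Take a frame of the required kind in the split model. For the first and third kinds, let $g_\pi$ be a product of its elements $g_j$. Then $\s$ permutes the $m_a$ and fixes the $g_j$, and we are done. The second kind differs from these only in the critical types. There we take $g_\pi\in\{1,g\}$, so that $\s(n_a)=n_{\s a}$. If $g_\pi=1$, then $g'$ is rational. Otherwise we apply (a) to $g'$, using \eqref{gprime}.

\subsubsection{The case $\theta\ne1$}
The type is $A_{2m-1}$ or $D_n$, $\theta$ is an involution, and $\Pi^\s$ has order $2$. In type $D_4$ we label the nodes so that $\theta$ swaps $3$ and $4$. Let $g_\pi$ be a product of the elements $g_j$ of Lemma \ref{split}. Then $\s$ preserves the affine pinning, and we take $m_a=n_a$.

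Put $l=(k/2)f$ and $x=g^{k/2}$ if $\Pi$ is cyclic of order $k$. Otherwise put $l=f_1+f_2$ and $x=g_1g_2$. The image of $l$ generates $\Pi^\s$. So $G^\natural_\bF$ is the fiber product \eqref{fiber} of $H^\natural$ with $\Gm$, along the map $\BZ\to\BZ^r$, $1\mapsto l$. Let $\gamma=(x,t)$ in this fiber product, and write $\nu,\zeta$ for the maps belonging to $G^\natural$. By Lemma \ref{split}, $\gamma$ preserves the affine pinning and is fixed by $\Ad(g_\pi)$, and $\nu(\gamma)=t$, $\gamma^2=\zeta(-t)$.

If $\Pi$ is not cyclic, then $\theta(\gamma)=\gamma$. If it is cyclic, then $\gamma^{-1}\theta(\gamma)$ lies in $H_\Sc(\BZ[t^{\pm1}])$ and fixes every $e_a$. It therefore lies in the center $\mu_k(\BZ[t^{\pm1}])=\{\zeta(\pm1)\}$. Thus either $\gamma$ is rational or (a) applies. This proves Proposition \ref{frames}.\qed

\section{Cross-sections over $F$}

\subsection{Gluing the simple factors}
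We keep the assumption that $G$ splits over $\bF$. Write $\bar\tau\in\Pi^\s$ for the image of $\tau\in\Omega$.

\begin{proposition}\label{glue}
Fix a frame as in Proposition \ref{frames}. If it is of the third kind, assume {\rm(C)}. Then there is a homomorphic lift $\iota:\Omega\to\bN^\s$ such that $\iota(\tau)$ has the same image in $G_\ad$ as $\prod_jg_j^{d_j}$ whenever $\bar\tau=\sum_jd_j\tau_j$.
\end{proposition}

\begin{proof}
Put
\[
L=\Big\{(\tau,d)\in\Omega\times\BZ^r\ \Big|\ \bar\tau=\sum_jd_j\tau_j\Big\},\qquad \kappa_j=(0,k_jf_j)\in L.
\]
The group $L$ is torsion-free, because $\ker(\Omega\to\Pi)$ consists of central cocharacters. The $\kappa_j$ generate the kernel of the surjection $L\to\Omega$. Let $D$ be the kernel of $L/2L\to(\BZ/2)^r$, and let $J=\{j\mid\eta_j=-1\}$. For $j\in J$ the integer $k_j$ is even, so $\kappa_j\in D$. We show that

\smallskip
(a) \emph{There is a linear map $\phi:L/2L\to D$ with $\phi(\kappa_j)=\kappa_j$ for $j\in J$ and $\phi(\kappa_j)=0$ for $j\notin J$.}
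\smallskip

It suffices to check that $\sum_{j\in I}\kappa_j\in2L$ implies $\sum_{j\in I\cap J}\kappa_j\in2L$. The first condition says that $k_j$ is even for all $j\in I$ and that $\sum_{j\in I}(k_j/2)\tau_j$ lies in the image of $\Omega[2]$. For frames of the first two kinds, it forces $I\subset J$. For the third kind, $\sum_{j\in I\cap J}(k_j/2)\tau_j$ is the component of this sum in $\Pi'$. It lies in the image of $\Omega[2]$ by (C). This proves (a).

By \eqref{fiber}, $G_L=G^\natural\times_{\Gm^r}(L\otimes\Gm)$. For $l=(\tau,d)\in L$, define
\[
\tilde\iota(l)=\Big(\prod_jg_j^{d_j},\ (l\otimes\varpi)\cdot\big(\phi(l)\otimes(-1)\big)\Big).
\]
Both components map to $d\otimes\varpi$, since $\phi(l)\in D$. So $\tilde\iota$ is a homomorphism $L\to G_L(F)$, and $\tilde\iota(l)$ lifts the length-zero element $l$. By (a),
\[
\tilde\iota(\kappa_j)=\big(\zeta_j(\eta_j\varpi),\ \kappa_j\otimes\eta_j\varpi\big).
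\]
This is the value at $\eta_j\varpi$ of the central cocharacter $\kappa_j$ of $G_L$. The homomorphism $G_L\to G$ induced by $L\to\Omega\subset\bOm$ kills that cocharacter. Hence the composite $L\to G(F)$ factors through $\Omega$ and gives $\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For parts (1), (2) and (3), take a frame of the first, second and third kind respectively. Apply Lemma \ref{descent} to the images of the $m_a$ in $G(\bF)$ and to the map $\iota$ of Proposition \ref{glue}. In parts (1) and (3), the resulting cross-section $m$ is multiplicative by (ii).

Let $s=w_\CX\in\BS$. Lemma \ref{product} for $\bW_\af$ gives $m(s)^2=\prod_{r\in R(w_\CX)}z_r$. If $m_a^2=b_a^\vee(-1)$ for $a\in\CX$, this product is $b_s^\vee(-1)$. If $m_a^2=1$ for $a\in\CX$, it is $1$. This gives the stated squares. The assertion about the kernel in (1) follows from Lemma \ref{product} for $W$, with $K=T(\bO)^\s$.

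In part (2) we have $\iota(\tau)m_a\iota(\tau)^{-1}=m_{\tau a}^{\pm1}$. Since $\iota(\tau)$ is rational, one sign works for all $a\in\CX$. The reverse of a reduced expression of $w_\CX$ is again one, so $\iota(\tau)m(s)\iota(\tau)^{-1}=m(\tau s\tau^{-1})^{\pm1}$. Thus $m(W)$ generates $\langle m(W_\af)\rangle\rtimes\iota(\Omega)$. By Lemma \ref{product} for $W_\af$, its kernel is $S_2^\circ$.\qed

\subsection{Proof of Theorem \ref{sharp}(2)}
Sufficiency is Theorem \ref{main}(3). Conversely, let $m$ be normalized and multiplicative. In Lemma \ref{product} we then have $z_r=\alpha^\vee(-1)$ whenever the wall of $r$ has gradient $\pm\alpha$.

For $\lambda\in X$, let $w_\lambda\in W$ be the involution represented by $n_{w_0}\lambda(\varpi)$, where $w_0=-1$. The number of walls with gradient $\pm\alpha$ that separate the base alcove from its image under $w_\lambda$ is congruent to $1+\langle\alpha,\lambda\rangle$ modulo $2$. Therefore
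\[
m(w_\lambda)^2=\Big(2\rho^\vee+\sum_{\alpha>0}\langle\alpha,\lambda\rangle\alpha^\vee\Big)(-1).
\]
Since $w_0$ inverts $T$, all elements of $N$ above $w_0$ have the same square. Comparing with $\lambda=0$, we get $\sum_{\alpha>0}\langle\alpha,\lambda\rangle\alpha^\vee\in2X$.

On a simple factor, the operator $\sum_{\alpha>0}\langle\alpha,\cdot\rangle\alpha^\vee$ commutes with the Weyl group, and its trace is the number of roots. So it is multiplication by the Coxeter number. If $\lambda_i$ and $h_i$ denote the components of $\lambda$ and the Coxeter numbers, we obtain $\sum_i(h_i/2)\lambda_i\in X$.

Now $2\Pi=0$, because $w_0=-1$ acts trivially on $\Pi$. Among the factors with nontrivial $\Pi$, the integer $h_i/2$ is even exactly for the critical ones, as in the proof of Lemma \ref{split}. Hence $\Omega=X/Q$ is stable under the projection to $\Pi'$. This is (C).\qed

\section{Ramified groups}

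\subsection{Proof of Theorem \ref{sharp}(1)}
If $E/F$ is unramified, apply Theorem \ref{main}. Otherwise choose an element of prime order $l$ in the inertia subgroup of $\mathrm{Gal}(E/F)$, with fixed field $F'$. Weil restriction changes neither $N$ nor $W$, so we may assume that $F'=F$. Consider
\[
G=\{x\in\Res_{E/F}GL_l\mid \mathrm{Nm}_{E/F}(\det x)=1\}.
\]
This group splits over $E$. It is an extension of the norm-one torus $U$ by $\Res_{E/F}SL_l$. Hence $\Omega\cong\BZ/l$, and $SL_l(E)$ has trivial image in $\Omega$.

A generator $\tau$ of $\Omega$ is represented by $\mathrm{diag}(x,1,\dots,1)$ for some $x\in U(F)$. As $x$ is a unit, $\tau$ acts trivially on the apartment and commutes with $W_\af$. Suppose that $m$ is multiplicative. Then $m(\tau)$ is a diagonal matrix that commutes with monomial lifts of all transpositions, so it is a scalar $y$. Also $y^l=m(\tau^l)=1$. Thus $m(\tau)\in SL_l(E)$, a contradiction.\qed

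\subsection{Proof of Theorem \ref{ram}(1)}
Simply connected and adjoint groups are products of Weil restrictions of absolutely almost simple ones. By Theorem \ref{main}, we may therefore assume that $G$ is absolutely almost simple and not split over $\bF$.

Inertia acts on the Dynkin diagram through a pinned automorphism $\theta$ of order $e\in\{2,3\}$, with $p\ne e$. The quasi-split inner form $G^*$, with Frobenius $\s^*$, is the twist of a Chevalley group $H$ by an extension $F(u)$, where $u^e$ is a uniformizer of $F$.

\subsubsection{The simple reflections}
Each simple affine root $a$ of $G^*_\bF$ corresponds to a $\theta$-orbit $O_a$ of absolute roots (see \cite[\S4.2]{Ti79} and \cite[\S8.3]{Kac}). These are the orbits of simple roots and one more orbit $O_0$. In type $A_{2n}$ we have $O_0=\{-\tilde\alpha\}$. Otherwise $-O_0$ consists of the roots of greatest height among those not fixed by $\theta$. Put
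\[
x_a=\sum_{\beta\in O_a}u_\beta e_\beta.
\]
For $a\ne0$ we take $u_\beta=1$ and the vectors $e_\beta$ of the pinning. For $a=0$ we take Chevalley vectors $e_\beta$ and conjugates $u_\beta$ of $u$, chosen so that $x_0$ is rational.

Put $m_a=\prod_{\beta\in O_a}n(u_\beta e_\beta)$ if the roots in $O_a$ are orthogonal. The only other case is an orbit $\{\beta,\beta'\}$ of type $A_2$, where we put $m_a=n(e_\beta)n(e_{\beta'})n(e_\beta)$. Then $m_a\in G^*_\Sc(F)$ lifts $s_a$, and $m_a^2\in S[2]$.

The $m_a$ are defined over $\BZ[\mu_e][u^{\pm1}]$. So we may check the Coxeter relations over $\BC$, with $u$ a variable. There the $x_a$ are Chevalley generators of the twisted affine Lie algebra \cite[Theorem 8.3]{Kac}, and $m_a$ is the lift of $s_a$ attached to a nonzero multiple of $x_a$. If $s_as_{a'}$ has finite order, the generators for $a$ and $a'$ and their opposites generate a semisimple Lie algebra of rank two. Evaluate $u$ at any point of $\BC^\times$ and integrate to a homomorphism from the corresponding simply connected group to $H_\Sc(\BC)$. The Coxeter relation follows from the one in that group \cite{Ti66}.

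\subsubsection{The adjoint length-zero element}
The group $\bOm_\ad=\Pi_\theta$ is trivial unless $e=2$ and the type is $A_{2n-1}$ or $D_n$, when it has order $2$. In these two types take $i=1$ and $i=n$ respectively. Put $\lambda=\omega_i^\vee$, $\mu=\lambda+\theta\lambda$, and $w=w_0w_J$, where $J$ is the complement of $\{i,\theta i\}$. Define
\[
y=\lambda(u)\cdot(\theta\lambda)(-u),\qquad g=n_wy\in G^*_\ad(F).
\]
The element $w$ is an involution, so $g^2=n_w^2\,w(y)\,y$.
\begin{itemize}
\item In type $A_{2n-1}$, and in type $D_n$ with $n$ odd, we have $w\lambda=-\theta\lambda$, so $w(y)y=\mu(-1)$. Moreover $\rho^\vee-w\rho^\vee$ is $(2n-1)\mu$ and $n\mu$ respectively.
\item In type $D_n$ with $n$ even, we have $w\lambda=-\lambda$, so $w(y)y=1$. Moreover $\rho^\vee-w\rho^\vee=n\mu$.
\end{itemize}
By \eqref{invol}, $g^2=1$ in all cases.

If $O_a\subset J$, then $\Ad(g)x_a$ is another $x_{a'}$, by \cite[Proposition 9.3.5]{Sp}. If $O_a=\{i,\theta i\}$, then $\Ad(g)x_a=\pm x_0$, and we choose the sign of $x_0$ to make this $+x_0$. Thus $g$ permutes the $x_a$. It lifts the generator $\tau$ of $\bOm_\ad$, and $gm_ag^{-1}=m_{\tau a}$.

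Choose an inner twisting $G_\bF\cong G^*_\bF$ that matches the tori $S$ and the alcoves. By \eqref{lang}, we may assume that $\s=\s^*$ or $\s=\Ad(g)\circ\s^*$. In both cases $\s(m_a)=m_{\s a}$ and $\s(g)=g$.

\subsubsection{The lift of $\Omega$}
Put $B=X/Q\subset\Pi$, so that $\bOm=B_\theta$. This group is trivial unless $e=2$ and $|B|$ is even. In that case it has order $2$, and $B$ contains $\Pi^\theta$.

Suppose that $[\Pi:B]$ is odd. The preimage of $\{1,g\}$ in $G$ is a commutative finite group scheme, whose $2$-primary part maps isomorphically onto $\{1,g\}$. This gives a homomorphic lift $\iota$ of $\Omega$.

Suppose that $[\Pi:B]$ is even. Then $\Pi/B$ is cyclic, so the center of $G$ has a unique involution $z$, which is rational. Its image in $\bW$ has length zero, and we claim that it is nontrivial. Otherwise $z\in T(\bF)_1$. Elements of $T(\bF)_1$ of finite order prime to $p$ lie in $S$, so $z=\chi(-1)$ with $\chi\in X^\theta$. Since $z$ is central, $\chi/2$ lies in $P^\theta$, and $P^\theta\subset X$ because $\Pi^\theta\subset B$. Hence $z=1$, a contradiction. So $z$ defines $\iota$, and it commutes with all the $m_a$.

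In every case Lemma \ref{descent} gives a multiplicative cross-section. By Lemma \ref{product}, the kernel of the group it generates lies in $S[2]$.\qed

\begin{remark}\label{unitary}
In \cite[Theorem 1.2(3)]{Ga} it is stated that, for a ramified even unitary group $U_{2n}$ with $n\ge3$, no lifts of the $s_a$ satisfy the Coxeter relations. This is not correct in the tame case, as the following matrices confirm.

Take a skew-hermitian form with hyperbolic basis $v_{\pm1},\dots,v_{\pm n}$, and a uniformizer $u$ with $\bar u=-u$. Let $m_1,\dots,m_n$ be the usual lifts in $Sp_{2n}(F)$, with $m_1v_{\pm1}=v_{\pm2}$ and $m_1v_{\pm2}=-v_{\pm1}$. Let $g$ send $v_1$ to $uv_{-1}$ and $v_{-1}$ to $u^{-1}v_1$, and fix the other basis vectors. Put $m_0=gm_1g^{-1}$. As $g$ commutes with $m_2,\dots,m_n$, only $m_0m_1=m_1m_0$ needs to be checked. Both sides send $v_l$ to $-uv_{-l}$ and $v_{-l}$ to $-u^{-1}v_l$ for $l=1,2$.
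\end{remark}

\begin{remark}
Tameness cannot be dropped from Theorem \ref{ram}(1). Let $G$ be a ramified quasi-split form of $SO_{2n}$ in characteristic $2$. Then $\Omega$ has order $2$ and acts trivially on the apartment, but $T(F)$ has no element of order $2$.
\end{remark}

\subsection{Proof of Theorem \ref{ram}(2)}
We may assume that $G$ is absolutely almost simple and wildly ramified. If inertia acts on the Dynkin diagram through a group of order $2$, then $p=2$ and $|\Omega|\le2$. Otherwise the type is $D_4$ and $\Omega=1$. So $\Omega$ is a $p$-group.

Let $\bN(1)$ be the quotient of $\bN$ by the pro-unipotent radical of $T(\bF)_1$. By Lang's theorem, $\bN(1)^\s$ is an extension of $W$ by a finite group of order prime to $p$, and it maps to $N/M_1^+$. Hence $\Omega$ has a homomorphic lift $\iota$ to $\bN(1)^\s$.

For $a\in\bD$, let $\mathsf U_a\cong\mathbb G_a$ be the root group of $a$ in the reductive quotient attached to its wall. A nontrivial $x_a\in\mathsf U_a(\overline{\mathbb F}_q)$ gives a lift $n(x_a)\in\bN(1)$ of $s_a$, as in \S\ref{pin}. These lifts satisfy the Coxeter relations, by Tits's theorem in the reductive quotients of semisimple rank two. The number of $\s$-equivariant families $(x_a)$ is $\prod_\CX(q^{|\CX|}-1)$, which is prime to $p$. So the $p$-group $\iota(\Omega)$ fixes one of them. The proof of Lemma \ref{descent} now applies in $\bN(1)$.\qed

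\section{Applications to Hecke algebras}\label{hecke}

\subsection{The Howe-Tits presentation}
Let $I$ be the Iwahori subgroup and $I_n$ its $n$-th Moy-Prasad subgroup, with $n\ge1$. Given a Tits cross-section, \cite[Theorem 4.7]{GH} presents $\mathcal H(G(F),I_n)$ by generators $[x]=\mathbf 1_{I_nxI_n}$, where $x$ runs over $I$, $m(\BS)$ and $m(\Omega)$. The constants $c_{\tau,\tau'}$ and $c_{\tau,s}$ occur only in its relations (B).

The proof given there uses the normalization only through the identity $m(s)^4=1$. It therefore applies to the cross-section of Theorem \ref{main}(1). For every $G$ that splits over $\bF$, relations (B) then say that $\tau\mapsto[m(\tau)]$ is a homomorphism and that
\[
[m(\tau)]*[m(s)]*[m(\tau)]^{-1}=[m(\tau s\tau^{-1})],\qquad
[m(\tau)]*[x]*[m(\tau)]^{-1}=[m(\tau)xm(\tau)^{-1}]
\]
for $s\in\BS$ and $x\in I$.

\subsection{Characters of $M_1$}
For a character $\chi:M_1\to\BC^\times$, let $N_\chi$ and $W_\chi$ be its stabilizers in $N$ and $W$.

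\begin{corollary}\label{extend}
If $G$ is as in Theorem \ref{main} or Theorem \ref{ram}(1), every character $\chi$ of $M_1$ extends to $N_\chi$. If $G$ is as in Theorem \ref{ram}(2), this holds for every $\chi$ that is trivial on $M_1^+$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{product} with $K$ the abelianization of $M_1$, respectively of $M_1/M_1^+$. Fix a square root of each element of $\BC^\times$, and put
\[
f(w)=\prod_{r\in R(w)}\sqrt{\chi(z_r)}.
\]
For $u\in W_\chi$ we have $\chi(z_{uru^{-1}})=\chi(z_r)$. Hence
\[
f(u)f(v)=f(uv)\prod_{r\in R(u)\cap uR(v)u^{-1}}\chi(z_r).
\]
By Lemma \ref{product}, $x\,m(w)\mapsto\chi(x)f(w)$, for $x\in M_1$ and $w\in W_\chi$, is a character of $N_\chi$.
\end{proof}

A character $\chi$ of $M_1/M_1^+$ inflates to $I$. By \cite[Theorem 7.12]{Mo}, or \cite[Theorem 5.3.6]{AFMO}, there is a decomposition $W_\chi=R_\chi\rtimes C_\chi$, with $R_\chi$ an affine Weyl group, such that
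\[
\mathcal H(G(F),I,\chi)\cong\mathcal H(R_\chi)\rtimes\BC[C_\chi,\mu].
\]
Here $\mathcal H(R_\chi)$ is an Iwahori-Hecke algebra with suitable parameters. By its construction \cite[\S3.6]{AFMO}, the class of $\mu$ is the restriction to $C_\chi$ of the obstruction to extending $\chi$ to $N_\chi$. Corollary \ref{extend} therefore gives the following.

\begin{corollary}
Suppose that $G$ splits over $\bF$, or is absolutely almost simple, simply connected or adjoint. For every depth-zero character $\chi$ of $I$, the cocycle $\mu$ is a coboundary, and $\mathcal H(G(F),I,\chi)\cong\mathcal H(R_\chi)\rtimes C_\chi$.
\end{corollary}

This was stated for all $G$ in \cite[Remark 7.12(a)]{Mo}. The example of \cite{AFO} shows that some hypothesis is needed.

\end{document}
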